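\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Hw}{\mathcal{H}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[Proposition]{Remark}

\begin{document}

\title[Degenerate Verma modules over $E(3,8)$.]
{A short proof of the classification of degenerate Verma modules
over the exceptional Lie superalgebra $E(3,8)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kac--Rudakov classification of degenerate generalized Verma
modules over $E(3,8)$ is deduced from four odd reflections and a
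duality. The proof needs neither a classification of singular vectors
nor a computer.
\end{abstract}
\maketitle

\section{Introduction.}

In \cite{KR} Kac and Rudakov listed four series of generalized Verma
modules over $E(3,8)$, constructed morphisms showing that they are
reducible, and announced that there are no other reducible ones
(Theorem~4.1 in the arXiv version, whose numbering we follow). Their
proof of completeness did not appear. The only proof known to us is
the recent one by Cantarini, Caselli and Kac \cite{CCK2}. They bound
the degree of a singular vector by $14$, determine the singular
vectors of degrees $1,2,3,4,6$ and $7$, and exclude the remaining
degrees by computer. Their work also gives all morphisms between Verma
modules, which we do not recover.

Here we prove both directions of the classification by looking at one
subspace of a Verma module $M$: the eigenspace $T$ for the largest
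eigenvalue of the Cartan element of $s\ell_2\subset\fg_0$. A submodule
that meets $T$ contains a certain vector obtained from the highest
weight vector by applying four odd root vectors. These can be removed
one at a time, and the weights for which some step fails lie in the
Kac--Rudakov list. If a submodule misses $T$, then its orthogonal
complement in the dual Verma module meets the corresponding subspace,
and the same argument applies there.

Both tools are known. Removing one odd root vector is the method of
odd reflections (see \cite{PS}). Duality of Verma modules is due to
Cantarini, Caselli and Kac \cite{CCK1}, and is also used in
\cite{CCK2}; it rests on the notion of conformal dual (see
\cite{BKLR}). In Section~3 we give an elementary proof of the case we
need. What is new is the alternative provided by $T$, which lets these
two tools settle the whole problem. The only facts about $E(3,8)$ that
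we quote are parts of its definition.

\section{Lie superalgebra $E(3,8)$ and its generalized Verma modules.}

We use the construction of $L=E(3,8)$ from \cite{CK} in its corrected
form, for which see \cite[\S2]{CCK2}. Let $W_3$ and $\Omega^k$ denote
the vector fields and the $k$-forms in $x_1,x_2,x_3$ over $\CC$. We
take polynomial coefficients; passing to formal power series does not
change the submodules of the modules below. Let $z_+,z_-$ be the
standard basis of $\CC^2$, and define $h\in s\ell_2$ by
$hz_\pm=\pm z_\pm$. Then
\[
L_{\bar 0}=W_3\oplus(\Omega^0\otimes s\ell_2)\oplus d\Omega^1,\qquad
L_{\bar 1}=(\Omega^0\oplus\Omega^2)\otimes\CC^2 .
\]
The consistent gradation $L=\oplus_{j\geq-3}\,\fg_j$ is given by
\[
\deg x_i=\deg dx_i=-\deg\partial_i=2,\qquad \deg z_\pm=-3,\qquad
\deg s\ell_2=0 .
\]
Thus $\fg_0=g\ell_3\oplus s\ell_2$, where
$g\ell_3=\langle x_i\partial_j\rangle$. The summand $d\Omega^1$, which
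is absent from \cite{KR}, lies in degrees $\geq4$ and plays no role
below.

We need only the following brackets. A vector field $Z$ of degree
$\leq0$ acts on $L_{\bar0}$ by the Lie derivative, and on $L_{\bar1}$
by the Lie derivative minus $\frac12\Div Z$. The subalgebra
$s\ell_2\subset\fg_0$ acts naturally on the factors $s\ell_2$ and
$\CC^2$. For $f,g\in\Omega^0$, and for $\omega\in\Omega^2$ with
constant or linear coefficients,
\begin{equation}\label{eq:odd}
\begin{gathered}
{}[fz_\pm,gz_\pm]=0,\qquad [fz_+,gz_-]=df\wedge dg,\\
[fz_+,\omega z_-]=f\omega+\tfrac12(f\,d\omega-df\wedge\omega)\otimes h .
\end{gathered}
\end{equation}
On the right-hand sides we identify $dx_1\wedge dx_2\wedge dx_3$ with
$1$, and $dx_j\wedge dx_k$ with $\partial_i$. Here and below $(i,j,k)$
is a cyclic permutation of $(1,2,3)$ whenever the three indices occur
together.

Let $L_-=\oplus_{j<0}\,\fg_j$ and $L_+=\oplus_{j>0}\,\fg_j$. A basis
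of $L_-$ consists of $\partial_1,\partial_2,\partial_3$ and the eight
odd elements
\[
d_i^\pm=x_iz_\pm\in\fg_{-1}\quad(i=1,2,3),\qquad
d_4^\pm=z_\pm\in\fg_{-3}.
\]
Their non-zero brackets are
\begin{equation}\label{eq:neg}
[d_i^+,d_j^-]=-[d_j^+,d_i^-]=\partial_k,\qquad
[\partial_i,d_i^\pm]=d_4^\pm .
\end{equation}

Let $\Hw=\langle x_1\partial_1,x_2\partial_2,x_3\partial_3,h\rangle$,
and let $\varepsilon_1,\varepsilon_2,\varepsilon_3,\delta$ be the dual
basis of $\Hw^*$. Put
$\sigma=\varepsilon_1+\varepsilon_2+\varepsilon_3$ and
$\varepsilon_4=0$. Then
\begin{equation}\label{eq:wt}
\wt\partial_i=-\varepsilon_i\quad(i\leq3),\qquad
\wt d_i^\pm=\varepsilon_i-\tfrac12\sigma\pm\delta\quad(i\leq4).
\end{equation}
The element $Y=\frac23\sum x_i\partial_i$ acts on $\fg_j$ as $j/3$. As
in \cite{KR}, we write a weight
$\lambda=\sum\lambda_i\varepsilon_i+r\delta$ as $(p,q;r;y)$, where
\[
p=\lambda_1-\lambda_2,\qquad q=\lambda_2-\lambda_3,\qquad
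y=\lambda(Y)=\tfrac23(\lambda_1+\lambda_2+\lambda_3).
\]

For $p,q,r\in\ZZ_+$ and $y\in\CC$, let $F=F(\lambda)$ be the
finite-dimensional irreducible $\fg_0$-module with highest weight
$\lambda$. Letting $L_+$ act on $F$ by zero, we obtain the
\emph{generalized Verma module}
\[
M=M(\lambda)=U(L)\otimes_{U(\fg_0+L_+)}F .
\]
This module and its irreducible quotient $I(\lambda)$ are called
\emph{degenerate} if $M(\lambda)$ is reducible. Every submodule of $M$
is a sum of weight spaces. By the PBW theorem,
\begin{equation}\label{eq:pbw}
M=R\otimes E,\qquad R=\CC[\partial_1,\partial_2,\partial_3],\qquad
E=\bigoplus_J d_J\otimes F,
\end{equation}
where $J$ runs over the subsets of the set of eight elements
$d_i^\pm$, and $d_J$ is the product of the elements of $J$ in a fixed
order. In particular, the eigenspaces of $Y$ are finite-dimensional.
The largest eigenvalue of $h$ on $M$ is $r+4$, and its eigenspace is
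\begin{equation}\label{eq:T}
T=T(\lambda)=R\otimes T_0,\qquad
T_0=d_4^+d_3^+d_2^+d_1^+\otimes\{u\in F\mid hu=ru\}.
\end{equation}
Since the $d_i^+$ anticommute, their product spans a $g\ell_3$-module.
Hence $T_0$ is an irreducible $g\ell_3$-module.

\section{Duality between generalized Verma modules.}

For $\lambda=(p,q;r;y)$ let $\lambda^\vee=(q,p;r;2-y)$. Since
$\sigma(Y)=2$, the weights of $F(\lambda^\vee)$ are the $\sigma-\nu$,
where $\nu$ runs over the weights of $F(\lambda)$. We need the duality
of \cite{CCK1} in the following form.

\begin{Proposition}\label{prop:dual}
Every submodule $N\subset M(\lambda)$ determines a submodule
$N^\perp\subset M(\lambda^\vee)$ with the following properties.

(a)~~If $N\neq0$, then $N^\perp\neq M(\lambda^\vee)$.

(b)~~The $R$-module $M(\lambda^\vee)/N^\perp$ is torsion-free.

(c)~~If $N\cap T(\lambda)=0$, then $N^\perp\cap T(\lambda^\vee)\neq0$.

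(d)~~If $N\neq M(\lambda)$ and $\lambda\neq0$, then $N^\perp\neq0$.
\end{Proposition}

\begin{proof}
\emph{The dual module.} Write $\xi_i$ for $\partial_i\in R$, put
$D_i=\partial/\partial\xi_i$, and view $M$ as the space of $E$-valued
polynomials in $\xi\in\RR^3$. Moving $X\in L$ past $\psi\in R$ gives
the finite sum
\begin{equation}\label{eq:leib}
X(\psi m)=\sum_{\beta\in\ZZ_+^3}\frac{D^\beta\psi}{\beta!}\,X_\beta m,
\qquad X_\beta=(-\ad\partial)^\beta X\in L,\quad m\in M .
\end{equation}
Taking $m\in E$, we see that $X$ acts as a matrix differential
operator with polynomial coefficients. Then (\ref{eq:leib}) holds for
smooth $\psi$ as well, since at each point both sides depend only on a
finite jet of $\psi$.

Let $M'=R\otimes E^*$, and let $\langle m,m'\rangle\in R$ be the
$R$-bilinear pairing of $M$ and $M'$. Let $X^t$ be the operator on
$M'$ obtained from $X$ by integration by parts. This transposition
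reverses products. So $M'$ becomes an $L$-module if even $X$ act as
$-X^t$ and odd $X$ act as $\sqrt{-1}\,X^t$. Put
\[
N^\perp=\{m'\in M'\mid\langle N,m'\rangle=0\}=\Hom_R(M/N,R).
\]
For $m\in N$, $m'\in N^\perp$ and smooth $\psi$ with compact support,
\[
\int\psi\,\langle m,X^tm'\rangle=\int\langle X(\psi m),m'\rangle
=\sum_\beta\int\frac{D^\beta\psi}{\beta!}\,\langle X_\beta m,m'\rangle=0 .
\]
Hence $\langle m,X^tm'\rangle=0$, and $N^\perp$ is a submodule of $M'$.

\emph{The isomorphism $M'\simeq M(\lambda^\vee)$.} An element
$H\in\Hw$ acts on $M$ as $H|_E-\sum\varepsilon_i(H)\xi_iD_i$, and
therefore on $M'$ as
\[
-(H|_E)^t-\sigma(H)-\sum\varepsilon_i(H)\xi_iD_i .
\]
Let $u$ run over a weight basis of $F$, and let $(d_Ju)^*$ be the
basis of $E^*$ dual to the basis $d_J\otimes u$ of $E$. The weights of
the eight $d_i^\pm$ add up to $-2\sigma$. So, if $J^c$ is the
complement of $J$,
\[
\wt\,(d_Ju)^*=-\wt d_J-\wt u-\sigma=\wt d_{J^c}+(\sigma-\wt u).
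\]
Thus $M'$ has the same character as $M(\lambda^\vee)$. Let $E^*_n$ be
the span of the $(d_Ju)^*$ with $|J|=n$. Then $E_8^*$ is the top
eigenspace of $Y$ in $M'$, so it is a $\fg_0$-submodule killed by
$L_+$. By its character it is isomorphic to $F(\lambda^\vee)$. We
obtain a morphism $M(\lambda^\vee)\to M'$, and it suffices to show
that it is onto.

Let $d$ be one of the $d_i^\pm$. By (\ref{eq:neg}) and
(\ref{eq:leib}), the part of positive order of the differential
operator $d$ is $-d_4^\pm D_i$ if $i\leq3$, and zero if $i=4$. It has
constant coefficients, because $d_4^\pm E\subset E$, so its transpose
kills $E^*$. Hence $\langle e,d^te'\rangle=\langle de,e'\rangle$ for
$e\in E$, $e'\in E^*$. Again by (\ref{eq:neg}), the product
$d\cdot d_K$ agrees with the exterior product modulo the $R$-span of
the monomials with at most $|K|$ odd factors. Consequently
\[
d^t(d_{J\cup\{d\}}u)^*\equiv\pm(d_Ju)^*
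\mod\ \bigoplus_{n>|J|}R\otimes E_n^*\qquad(d\notin J).
\]
The image of our morphism is an $R$-submodule, since $\partial_i$ acts
on $M'$ as $-\xi_i$. By descending induction on $n$ it contains every
$E_n^*$, so it equals $M'$.

\emph{The four properties.} Statements (a) and (b) are immediate from
the definition of $N^\perp$.

In (c), $N$ lies in the sum of the eigenspaces of $h$ other than
$T(\lambda)$. So $N^\perp$ contains the non-zero eigenspace of $h$ in
$M'$ with eigenvalue $-(r+4)$. As $N^\perp$ is a sum of
finite-dimensional $s\ell_2$-modules, the eigenvalue $r+4$ occurs in
it too.

For (d), suppose that $Q=M/N\neq0$ and $N^\perp=\Hom_R(Q,R)=0$. Then
$Q$ is a finitely generated torsion $R$-module, so its annihilator in
$R$ is a non-zero $g\ell_3$-invariant ideal. Such an ideal is
homogeneous, and the homogeneous components of $R$ are irreducible
$g\ell_3$-modules. So the ideal has finite codimension, and
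$\dim Q<\infty$. Now $Y$ has finitely many eigenvalues on $Q$, whence
$\fg_jQ=0$ for $j\gg0$. Taking repeated brackets with the
$\partial_i$, we get $\fg_0Q=0$. Since $F$ embeds in $Q$, this forces
$\lambda=0$.
\end{proof}

\section{Four series of degenerate Verma modules over $E(3,8)$.}

Consider the following four types of weights, where $p,q,r\in\ZZ_+$:
\[
\begin{array}{llll}
\text{type A:}&(p,0;r;-\frac43p+r),\qquad&
\text{type B:}&(p,0;r;-\frac43p-r-2),\\[1ex]
\text{type C:}&(0,q;r;\frac43q+r+4),\qquad&
\text{type D:}&(0,q;r;\frac43q-r+2).
\end{array}
\]
The involution $\lambda\mapsto\lambda^\vee$ exchanges A with D, and B
with C. The weight of type D with $(q,r)=(0,0)$ is $0^\vee=(0,0;0;2)$.

\begin{Theorem}\label{th:main}
The $E(3,8)$-module $M(\lambda)$, or equivalently $I(\lambda)$, is
degenerate if and only if $\lambda$ is of type A, B, C or D and
$\lambda\neq(0,0;0;2)$.
\end{Theorem}

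The proof uses two lemmas. Let $v_0$ be a highest weight vector of
$F(\lambda)$, and define non-zero vectors of $M(\lambda)$ by
\[
v_i=d_i^+v_{i-1}\qquad(i=1,2,3,4).
\]

\begin{Lemma}\label{lem:top}
If $N$ is a submodule of $M(\lambda)$ and $N\cap T\neq0$, then
$v_4\in N$.
\end{Lemma}

\begin{proof}
The element $x_i\otimes h\in\fg_2$ commutes with $h$, so it preserves
$T$. It kills $T_0$, which is the top eigenspace of $Y$ in $T$. Since
$[x_i\otimes h,\partial_j]=-\delta_{ij}h$, it acts on $T=R\otimes T_0$
as $-(r+4)D_i$. As $r+4\neq0$, differentiating a non-zero element of
$N\cap T$ gives a non-zero element of $N\cap T_0$. But $T_0$ is an
irreducible $g\ell_3$-module containing $v_4$.
\end{proof}

\begin{Lemma}\label{lem:refl}
One has $v_{i-1}\notin U(L)v_i$ in exactly the following cases:

(a)~~$i=1$ and $\lambda$ is of type A;

(b)~~$i=3$ and $\lambda$ is of type C;

(c)~~$i=4$ and $\lambda$ is of type B with $p=0$.
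\end{Lemma}

\begin{proof}
Fix $i$, and let $\alpha=\wt d_i^+$ and $\mu=\wt v_{i-1}$. Put
$(a_1,a_2,a_3,a_4)=(4,3,2,0)$ and
\[
s=4x_1\partial_1+3x_2\partial_2+2x_3\partial_3+(\tfrac92-a_i)h .
\]
The positive roots of $\fg_0$ are positive on $s$. By (\ref{eq:wt}),
the eigenvalues of $\ad s$ on $\partial_n$, $d_n^-$ and $d_n^+$ are,
respectively,
\[
-a_n<0,\qquad a_n+a_i-9<0,\qquad a_n-a_i .
\]
The last number is positive for $n<i$, zero for $n=i$ and negative for
$n>i$. So by (\ref{eq:pbw}) the top eigenspace of $s$ in $M$ (the one
whose eigenvalue has the largest real part) is
$P=\langle v_{i-1},v_i\rangle$.

Decompose $L$ according to the sign of the eigenvalues of $\ad s$, and
let $L^s$ be the centralizer of $s$. The positive part kills $P$, so
the PBW theorem gives
\[
U(L)v_i\cap P=U(L^s)v_i .
\]
The weights of $P$ are $\mu$ and $\mu+\alpha$. Hence a weight vector
$X\in L^s$ maps $v_i$ into $\CC v_i$, unless its weight is $-\alpha$.
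Every $X\in L$ of weight $-\alpha$ is odd, lies in $L^s$ and kills
$v_{i-1}$, so that
\[
Xv_i=[X,d_i^+]\,v_{i-1} .
\]
Let $\Hw_i$ be the space of these brackets $[X,d_i^+]$; it lies in
$\Hw$, the zero weight space of $L$. We conclude that
\emph{$v_{i-1}\notin U(L)v_i$ if and only if $\mu$ vanishes on
$\Hw_i$.}

For $i\leq3$, the weight space of $L$ of weight $-\alpha$ is spanned by
$x_jx_kz_-$ and $(dx_j\wedge dx_k)z_-$. By (\ref{eq:odd}) and
(\ref{eq:wt}),
\[
\Hw_i=\langle x_j\partial_j-x_k\partial_k,\ x_i\partial_i-\tfrac12h\rangle,
\qquad
\mu(x_i\partial_i-\tfrac12h)=\lambda_i-\tfrac r2-(i-1).
\]
The value of $\mu$ on the first generator is $q$, $-(p+q+1)$, $p$ for
$i=1,2,3$, respectively. Therefore:
\begin{itemize}
\item for $i=1$ the condition is $q=0$, $\lambda_1=\frac r2$, that is,
$q=0$, $y=-\frac43p+r$;
\item for $i=2$ the condition never holds;
\item for $i=3$ it is $p=0$, $\lambda_3=\frac r2+2$, that is, $p=0$,
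$y=\frac43q+r+4$.
\end{itemize}

For $i=4$, the weight space is spanned by $x_1x_2x_3z_-$, by
$(x_1\,dx_2\wedge dx_3)z_-$ and by the two cyclic permutations of the
latter. Now $\mu=\lambda-\frac12\sigma+3\delta$, and (\ref{eq:odd})
gives
\[
\Hw_4=\langle x_n\partial_n+\tfrac12h\mid n=1,2,3\rangle,\qquad
\mu(x_n\partial_n+\tfrac12h)=\lambda_n+\tfrac r2+1 .
\]
So the condition is $p=q=0$, $y=-r-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{The listed modules are degenerate.} If $\lambda$ is of type A or
C, then by Lemma~\ref{lem:refl} the vector $v_1$ or $v_3$,
respectively, generates a non-zero proper submodule. If moreover
$\lambda\neq0$, then $M(\lambda^\vee)$ is reducible by
Proposition~\ref{prop:dual}(a),(d). This covers type B, and type D
except for $0^\vee$.

\emph{Every degenerate module is of type A, B, C or D.} Let $N$ be a
non-zero proper submodule of $M(\lambda)$. Suppose first that
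$N\cap T(\lambda)\neq0$. Then $v_4\in N$ by Lemma~\ref{lem:top}, while
$v_0\notin N$. So $v_{i-1}\notin U(L)v_i$ for some $i$, and $\lambda$
is of type A, B or C by Lemma~\ref{lem:refl}.

Suppose now that $N\cap T(\lambda)=0$. By
Proposition~\ref{prop:dual}(a),(c), $N^\perp$ is a proper submodule of
$M(\lambda^\vee)$ with $N^\perp\cap T(\lambda^\vee)\neq0$. By the
first case $\lambda^\vee$ is of type A, B or C, so $\lambda$ is of
type D, C or B.

\emph{The module $M(0,0;0;2)$ is irreducible.} The weight $(0,0;0;2)$
is not of type A, B or C. So a non-zero proper submodule $N$ would
fall under the second case above, and $N^\perp$ would be a proper
submodule of $M(0)$ containing $v_4$. The weight $0$ is not of type B
or C, so Lemma~\ref{lem:refl} gives $v_3,v_2,v_1\in N^\perp$. Applying
$U(\fg_0)$ to $v_1=d_1^+v_0$, we get $\fg_{-1}v_0\subset N^\perp$, and
hence $\partial_1v_0\in N^\perp$ by (\ref{eq:neg}).
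Proposition~\ref{prop:dual}(b) now gives $v_0\in N^\perp$, a
contradiction.
\end{proof}

\begin{remark}
We have not used the description of kernels and homology in
\cite[Theorem~4.5]{KR}, and Lemma~\ref{lem:refl}(c) shows that it
needs a correction. Let $\lambda=(0,0;r;-r-2)$ with $r\geq1$. Then
$v_4$ lies in the maximal submodule of $M(\lambda)$. The arrow of
\cite[Figure~1]{KR} that ends at $M(\lambda)$ starts at a module with
$s\ell_2$-label $r-1$, on which the eigenvalues of $h$ are at most
$r+3$. So its image does not contain $v_4$. Hence exactness at
$M(\lambda)$ and maximality of the kernel of the outgoing arrow cannot
both hold.
\end{remark}

\begin{remark}
The argument also applies to $E(3,6)$, with the following changes.
There are no elements $d_4^\pm$, so $T$ has eigenvalue $r+3$ and the
chain ends at $v_3$. The six elements $d_i^\pm=dx_i\,z_\pm$ have the
weights (\ref{eq:wt}). These add up to $-\sigma$, so
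$\lambda^\vee=(q,p;r;-y)$. Finally,
$\Hw_i=\langle x_j\partial_j+\frac12h,\ x_k\partial_k+\frac12h\rangle$.
The steps $i=1$ and $i=3$ give the series $(p,0;r;\frac23p-r)$ and
$(0,q;r;-\frac23q-r-2)$, and duality gives two more. There is no
exception, because now $0^\vee=0$. This is the list of degenerate
$E(3,6)$-modules obtained in \cite{KR1,KR2,KR3}.
\end{remark}

\end{document}
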